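\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\dv}{\operatorname{div}}

\title[Pointwise Maxima and Harmonic Morphisms]{Pointwise Maxima and Harmonic Morphisms on Metric Graphs of Pseudocompact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mascuch and Teixidor i Bigas proved that, on a metric graph of pseudocompact type, every divisor of positive rank comes from a harmonic morphism to a tree, so that divisorial and geometric gonality are equal. We give a short proof that starts from the definition of rank and makes no use of reduced divisors. The morphism and its local degrees are given by explicit maxima, and a single identity between slopes yields harmonicity, non-degeneracy, and the class of the fibers.
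\end{abstract}
\maketitle

\section{Introduction}

Sections of a line bundle on an algebraic curve can be added. On a metric graph, the corresponding operation is the pointwise maximum of rational functions, and a good deal of divisor theory can be recovered from it. For instance, Haase, Musiker, and Yu showed that a complete linear series is finitely generated under maxima and addition of constants \cite{HMY}, and Luo interpreted reduced divisors as projections onto tropically convex sets \cite{L}.

Here we apply this operation to gonality. A metric graph has a divisorial gonality, the smallest degree of a divisor of positive rank, and a geometric gonality, the smallest degree of a finite harmonic morphism from one of its tropical modifications to a tree. The first is at most the second. In contrast with the case of curves, the inequality can be strict \cite[Example~5.13]{ABBR2}. Positive results are due to Chan in degree $2$ \cite{C} and, under hypotheses on the graph, to Melo and Zheng in degree $3$ \cite{MZ1,MZ2}.

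Mascuch and Teixidor i Bigas recently found a class on which the two invariants are equal in all degrees. These are the metric graphs of pseudocompact type, which become trees once parallel edges are merged. They include the chains of loops and, more generally, the metric banana paths, for which the resulting tree is a path.

\begin{Th}[{\cite[Theorem~1.1]{MT}}]\label{thm:gonality}
The geometric gonality of a metric graph of pseudocompact type equals its divisorial gonality.
\end{Th}

Their main theorem is a finer statement about a single divisor. Call a divisor tree-induced if its class is obtained by retracting a fiber of a non-degenerate harmonic morphism from a tropical modification to a tree, and path-induced if this tree can be taken to be a path.

\begin{Th}[{\cite[Theorem~1.2 and the proof of Corollary~5.3]{MT}}]\label{thm:main}
Let $D$ be a divisor of positive rank on a metric graph $\Gamma$ of pseudocompact type. Then $D$ is tree-induced. If $\Gamma$ is a metric banana path, then $D$ is path-induced.
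\end{Th}

The purpose of this paper is to prove these theorems more simply. For each vertex $w$, take \emph{any} rational function $f_w$ with $D+\dv(f_w)\geq w$, and for each vertex $u$ put
\[
g_u=\max_w\,\bigl(f_w-f_w(u)\bigr).
\]
On the edges joining $u$ to $v$, the morphism is the function $g_u-g_v$. Its local degree at a point $p$ is $D(p)$ plus the sum, over the directions at $p$, of the larger of the slopes of $g_u$ and $g_v$. The verification consists of one comparison of slopes and the identity $\max(\alpha,\beta)=\alpha+\max(0,\beta-\alpha)$.

We keep the outline of \cite{MT}, which is to map $\Gamma$ onto a metric quotient of its underlying tree and then attach branches of the target to the source. The argument there, the only earlier one that we know of, is built on reduced divisors. It uses their existence and uniqueness, Amini's maximum principle \cite[Lemma~7]{A}, and their behavior across cut points \cite[Lemmas~3.3 and~5.1]{MT}. It then makes separate computations for harmonicity over edges, for harmonicity over vertices, and for the fibers. Our proof of Theorem~\ref{thm:main} uses only the definitions, and these three computations are replaced by the identity \eqref{eq:key} below.

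Several ingredients come from earlier work. Normalized maxima such as $g_u$ appear in \cite[proof of Theorem~27]{HMY}. Kageyama used them to construct a harmonic morphism from a rank-one linear system that is already known to be one-dimensional \cite[Section~3]{K}, and in that setting he observed our Lemma~\ref{lem:maxima}(i). Luo obtained a similar correspondence independently \cite{L}. The functions $f_w$ above are not required to generate a one-dimensional system. What we add is that no such condition is needed if the $g_u$ are patched together along the tree (Lemma~\ref{lem:maxima}(ii)), together with the resulting formula for the local degree. Attaching branches to restore harmonicity \cite{K,L,MT} and folding contracted edges \cite{Cap,MZ1} are standard devices, and we prove the versions that we need.

Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:tree-induced} treats attaching and folding, which work on any metric graph. Section~\ref{sec:pseudocompact} contains the proof of Theorem~\ref{thm:main} and the deduction of Theorem~\ref{thm:gonality}.

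\section{Tropical Preliminaries}\label{sec:prelims}

We use the notions of \cite{MT}, phrased in terms of tangent directions.

\subsection{Metric Graphs}
Metric graphs are compact and connected. A vertex set of $\Gamma$ is a nonempty finite subset that contains all points of valence other than $2$. It cuts $\Gamma$ into edges, and it is loopless if each of these edges has two distinct ends. A single point counts as a metric tree and as a path.

A tropical modification $\Gamma'$ of $\Gamma$ is obtained by attaching finitely many metric trees to $\Gamma$, each at one point. The retraction $\rho:\Gamma'\to\Gamma$ collapses each tree to its point of attachment, and $\rho_*$ denotes the pushforward of divisors.

\subsection{Divisors}
A divisor is a finite integer combination $D=\sum_pD(p)p$ of points of $\Gamma$. Its degree is the sum of its coefficients. Divisors are compared coefficientwise, and $D$ is effective if $D\geq0$. Rational functions are the continuous real functions on $\Gamma$ that are piecewise linear with finitely many pieces, all of integer slope. If $\xi$ is a tangent direction at $p$, we write $\partial_\xi f$ for the outgoing slope of $f$ along $\xi$, and we set
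\[
\dv(f)(p)=\sum_{\xi\text{ at }p}\partial_\xi f.
\]
We write $D\sim D'$ if $D'=D+\dv(f)$ for some rational function $f$. The divisor $D$ has positive rank if for each $p\in\Gamma$ there is a rational function $f$ with $D+\dv(f)\geq p$.

\subsection{Harmonic Morphisms}
Let $T$ be a metric tree. A morphism $\varphi:\Gamma\to T$ is a continuous map that is piecewise linear with finitely many pieces, on each of which it multiplies lengths by a nonnegative integer, the expansion factor. For $p\in\Gamma$ and $t\in T$, let $a_\varphi(p,t)$ be the sum of the expansion factors of those directions at $p$ whose image points toward $t$. Thus $a_\varphi(p,t)=0$ if $t=\varphi(p)$, and otherwise $a_\varphi(p,t)$ depends on $t$ only through the component of $T\setminus\{\varphi(p)\}$ containing it.

The morphism is harmonic if, for each $p$, the number $a_\varphi(p,t)$ is the same for all $t\neq\varphi(p)$. This number is the local degree $m_\varphi(p)$. When $T$ is a point, the convention of \cite{MT} is that the local degrees are part of the data and may be the coefficients of any effective divisor. The fiber over $t\in T$ is the divisor
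\[
\varphi^*(t)=\sum_{\varphi(p)=t}m_\varphi(p)\,p,
\]
and the common degree of the fibers is the degree of $\varphi$. We call $\varphi$ finite if $m_\varphi\geq1$ everywhere, and non-degenerate if $m_\varphi\geq1$ on some loopless vertex set.

\section{Tree-Induced Divisors}\label{sec:tree-induced}

In this notation, $D$ is tree-induced if $D\sim\rho_*(\varphi^*(t))$ for some tropical modification $\rho:\Gamma'\to\Gamma$, some non-degenerate harmonic morphism $\varphi:\Gamma'\to T$ to a metric tree, and some $t\in T$. The first lemma produces such a morphism with prescribed local degrees.

\begin{Lemma}\label{lem:attach}
Let $\psi:\Gamma\to T$ be a morphism to a metric tree with a given vertex set, and let $m:\Gamma\to\mathbb Z$ be a function that is positive on a loopless vertex set $V$ of $\Gamma$. Suppose that for each vertex $t$ of $T$ there is an effective divisor $F_t$ such that
\[
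m(p)=F_t(p)+a_\psi(p,t)\qquad\text{for all }p\in\Gamma.
\]
Then $\psi$ extends to a non-degenerate harmonic morphism $\varphi:\Gamma'\to T$ on a tropical modification of $\Gamma$, with $\rho_*(\varphi^*(t))=F_t$ for each vertex $t$.
\end{Lemma}

\begin{proof}
Let $p\in\Gamma$, and let $C$ be a component of $T\setminus\{\psi(p)\}$. Then $C$ contains a vertex $t$, and $F_t(p)=m(p)-a_\psi(p,t)$ is the same for all such $t$. Attach $F_t(p)$ copies of $\overline C$ to $\Gamma$ by gluing $\psi(p)$ to $p$, and map each copy identically onto $\overline C$. Doing this for all $p$ and $C$ adds finitely many trees, since the $F_t$ have finite support.

For $p\in\Gamma$ and each vertex $t\neq\psi(p)$, the extended map satisfies $a_\varphi(p,t)=F_t(p)+a_\psi(p,t)=m(p)$. So $\varphi$ is harmonic, with local degree $m$ on $\Gamma$ and $1$ elsewhere. (If $T=\{t\}$, we take $m=F_t$ as the local degrees.) It is non-degenerate, as one sees by adding to $V$ the vertices of the attached trees, including their points of attachment.

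Now let $t$ be any vertex. If $t=\psi(p)$, the coefficient of $p$ in $\rho_*(\varphi^*(t))$ is $m(p)$. Otherwise it is the number of trees attached at $p$ whose image contains $t$. In both cases it equals $F_t(p)$.
\end{proof}

The second lemma is needed only to pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:gonality}. It is the folding construction of \cite[Proposition~2.4]{MZ1}; see also \cite[Lemma~3.4]{MT}.

\begin{Lemma}\label{lem:fold}
In the definition of a tree-induced divisor, $\varphi$ may be taken to be finite.
\end{Lemma}

\begin{proof}
Let $\varphi:\Gamma'\to T$ be non-degenerate and harmonic. The set where $m_\varphi=0$ is open, has finitely many components, and misses a loopless vertex set. Each component $I$ is therefore an open interval with distinct ends $p$ and $q$, at which $m_\varphi\geq1$. It is contracted to a point $s$, and $E=\varphi^*(s)-p-q$ is effective.

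Attach to $T$ at $s$ a segment $J$ half as long as $I$. Redefine $\varphi$ on $I$ by folding $I$ at its midpoint onto $J$, and attach at each $z\in\Gamma'$ exactly $E(z)$ copies of $J$, mapped identically onto $J$. At a point $z\notin I$ over $s$, the expansion factors into $J$ add up to $(E+p+q)(z)=m_\varphi(z)$. Hence the new map is harmonic. Its local degrees are positive on $I$ and on the new segments and are unchanged elsewhere, and its fibers over $T$ are unchanged. Repeat this for the remaining components.
\end{proof}

\section{Metric Graphs of Pseudocompact Type}\label{sec:pseudocompact}

Given a loopless vertex set $V$ of $\Gamma$, let $S$ be the simple graph on $V$ in which $u$ and $v$ are adjacent when some edge of $\Gamma$ joins them. Let $B_{uv}\subseteq\Gamma$ be the union of the closed edges joining $u$ and $v$. In \cite{MT}, $\Gamma$ is said to be of pseudocompact type if $S$ is a tree, and to be a metric banana path if $S$ is a path, for a certain canonical choice of $V$. Any choice will serve for us.

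Assume from now on that $S$ is a tree and that $D$ has positive rank. For each $w\in V$, choose a rational function $f_w$ with $D+\dv(f_w)\geq w$. For each $u\in V$, define
\[
g_u=\max_{w\in V}\,\bigl(f_w-f_w(u)\bigr).
\]
This is a rational function with $g_u(u)=0$.

Given $x\in V$, orient $S$ away from $x$. Since $S$ is a tree, there is a rational function $\widehat g_x$ on $\Gamma$ that agrees with $g_u$ on $B_{uv}$, up to an additive constant, for each oriented edge $u\to v$. Set $D_x=D+\dv(\widehat g_x)$.

\begin{Lemma}\label{lem:maxima}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $u,v\in V$, the function $g_u-g_v$ is smallest at $u$ and largest at $v$.
\item For $x\in V$, one has $D_x\geq x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), each $w$ satisfies
\[
f_w-f_w(u)=\bigl(f_w-f_w(v)\bigr)+\bigl(f_w(v)-f_w(u)\bigr)\leq g_v+g_u(v).
\]
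Thus $g_u-g_v\leq g_u(v)$, with equality at $v$. Exchanging $u$ and $v$ gives the other half.

For (ii), fix $p\in\Gamma$. If $p=x$, put $w=x$. If $p\neq x$, then exactly one oriented edge $u\to v$ has $p\in B_{uv}\setminus\{u\}$, and we choose $w$ attaining the maximum that defines $g_u(p)$.

Now let $u\to v$ be any oriented edge with $p\in B_{uv}$. The nonnegative function $g_u-(f_w-f_w(u))$ vanishes at $p$: this is trivial if $p=u$, and holds by the choice of $w$ if $p\neq u$. Its outgoing slopes at $p$ are therefore nonnegative. Hence $\partial_\xi\widehat g_x\geq\partial_\xi f_w$ for every direction $\xi$ at $p$, and so $D_x(p)\geq(D+\dv(f_w))(p)$. The right side is at least $0$, and is at least $1$ if $p=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:maxima}(i), the function $g_u-g_v$ maps $B_{uv}$ onto an interval whose ends are the images of $u$ and $v$. Exchanging $u$ and $v$ only reflects this interval. Replace each edge $uv$ of $S$ by its interval, which may be a single point. We obtain a metric tree $T$ and a morphism $\psi:\Gamma\to T$, given on $B_{uv}$ by $g_u-g_v$. We take $\psi(V)$ as the vertex set of $T$. For $p\in\Gamma$, define
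\[
m(p)=D(p)+\sum_{\xi\text{ at }p}\max(\partial_\xi g_u,\partial_\xi g_v),
\]
where in each term $uv$ is the edge of $S$ for which $\xi$ points along $B_{uv}$.

Fix $x\in V$, orient $S$ away from $x$, and let $\xi$ be a direction at $p$ along $B_{uv}$, with $u\to v$. The contribution of $\xi$ to $\dv(\widehat g_x)(p)$ is $\partial_\xi g_u$. Since $x$ lies on the same side of the edge $uv$ as $u$, the image of $\xi$ points toward $\psi(x)$ exactly when $g_u-g_v$ decreases along $\xi$. So the contribution of $\xi$ to $a_\psi(p,\psi(x))$ is $\max(0,\partial_\xi g_v-\partial_\xi g_u)$. These two contributions add up to $\max(\partial_\xi g_u,\partial_\xi g_v)$. Summing over $\xi$ gives
\begin{equation}\label{eq:key}
m(p)=D_x(p)+a_\psi(p,\psi(x))\qquad\text{for all }p\in\Gamma\text{ and }x\in V.
\end{equation}

By Lemma~\ref{lem:maxima}(ii), each $D_x$ is effective, and taking $p=x$ in \eqref{eq:key} gives $m(x)=D_x(x)\geq1$. Lemma~\ref{lem:attach} now provides a non-degenerate harmonic morphism $\varphi:\Gamma'\to T$ with $\rho_*(\varphi^*(\psi(x)))=D_x\sim D$. If $S$ is a path, then so is $T$.
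\end{proof}

Theorem~\ref{thm:gonality} follows by taking the least $d$ in the next statement.

\begin{Cor}
A metric graph of pseudocompact type carries a divisor of degree $d$ and positive rank if and only if one of its tropical modifications has a finite harmonic morphism of degree $d$ to a metric tree.
\end{Cor}

\begin{proof}
A divisor yields a morphism by Theorem~\ref{thm:main} and Lemma~\ref{lem:fold}. The converse is standard and holds on every metric graph. The fibers of a finite harmonic morphism to a tree have positive rank \cite[Proposition~4.2]{ABBR2}, because they are linearly equivalent and every point occurs in one of them. Their retractions then have positive rank as well, since $\rho_*$ preserves effectivity and linear equivalence.
\end{proof}

The lifting results of \cite[Corollary~5.3]{MT} are deduced there from the two assertions of Theorem~\ref{thm:main} by means of general lifting theorems, and that deduction is unchanged.

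If each $D+\dv(f_w)$ is chosen to be $w$-reduced, then $f_w-f_u$ is largest at $u$ by \cite[Lemma~7]{A}. In that case $g_u=f_u-f_u(u)$, and $\psi$ is the map constructed in \cite{MT}. We close with a choice that is not reduced, where the effect of patching can be seen.

\begin{Ex}
Let $V=\{v_0,v_1,v_2\}$, with two edges of length $1$ joining $v_1$ to each of $v_0$ and $v_2$, and let $D=4v_1$. We record a function that is linear on edges by its values at $v_0,v_1,v_2$. Take $f_{v_1}=0$ and $f_{v_0}=f_{v_2}=(0,1,0)$, so that $D+\dv(f_{v_0})=2v_0+2v_2$. Then $g_{v_1}=0$ and $g_{v_0}=g_{v_2}=(0,1,0)$, and $T$ is a path with two edges of length $1$. The patched functions are $\widehat g_{v_0}=(0,1,1)$, $\widehat g_{v_1}=0$, and $\widehat g_{v_2}=(1,1,0)$, which give
\[
D_{v_0}=2v_0+2v_1,\qquad D_{v_1}=4v_1,\qquad D_{v_2}=2v_1+2v_2.
\]
The local degrees at $v_0,v_1,v_2$ are $2,4,2$. Attaching two copies of each edge of $T$ at $v_1$ produces a harmonic morphism of degree $4$ that induces $D$.
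\end{Ex}

\end{document}
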